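\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Op}{\mathcal{O}}

\begin{document}

\begin{center}
{\bf STOCHASTIC INFLATIONARY GAUGE FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
We extend the stochastic description of inflationary gauge theories from
the scalars to the gauge fields, for any compact gauge group. Field
strengths acquire two infrared logarithms for each power of $g^2$. We
derive the operator which generates these double logarithms at all loop
orders, and identify it as a Hodge Laplacian of equivariant cohomology.
For a confining scalar potential it follows that exactly one magnetic
flux survives for each $U(1)$ factor of the gauge group, whether or not
that factor is Higgsed. In massless scalar electrodynamics we solve for
the field strength operator itself, which gives all super-horizon
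$n$-point functions of the electric and magnetic fields in closed form.
The surviving magnetic field is far from Gaussian: its normalized
4-point function is enhanced by a factor of about $17.2/e$. We also find
the surviving flux of the Abelian Higgs model, and decay exponents for
$SU(2)$ and electroweak vector bosons.

\section{Introduction}

A light, minimally coupled scalar executes a random walk during
inflation \cite{VFLS}. If the scalar is charged, its growing amplitude
acts as a mass for gauge bosons \cite{DDPT}. The simplest example is
massless scalar quantum electrodynamics (SQED), released in free vacuum
at $t=0$ on the background
\begin{equation}
ds^2=-dt^2+a^2\,d\vec x\cdot d\vec x\;,\qquad a=e^{Ht}\;.
\end{equation}
At one loop, a super-horizon photon of wave number $k$ responds as if it
had the mass \cite{PTW}
\begin{equation}
m_\gamma^2=\frac{e^2H^2}{2\pi^2}\,\ln\Bigl(\frac kH\Bigr)\;.
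\label{oneloopmass}
\end{equation}
Its amplitude is therefore multiplied by
\begin{equation}
1-\frac{e^2}{2\pi^2}\,\ln\Bigl(\frac kH\Bigr)
\ln\Bigl(\frac{aH}k\Bigr)+O(e^4)\;.
\label{oneloop}
\end{equation}
One power of $e^2$ comes with {\it two} large logarithms, so this series
fails after about $1/e$ e-foldings.

Prokopec, Tsamis and Woodard \cite{PTsW} applied Starobinski\u{\i}'s
formalism \cite{AAS,SY} to SQED and summed the single logarithms
$[e^2\ln(a)]^\ell$ of coincident operators. They integrated out the
photon in a constant scalar background, and found that after about
$1/e^2$ e-foldings the mean photon mass is of order $H$. Their method
does not reach the series (\ref{oneloop}), nor correlators of the field
strength at separated points. Those depend on the derivative interaction
with the current, which drops out of their calculation.

The other work we know of on these correlators is based on one loop
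diagrams. The corrected Maxwell equations were studied in \cite{PW,PP},
and a local mass insertion was exponentiated in \cite{CWX}. Glavan and
Rigopoulos \cite{GR} computed super-horizon electromagnetic 2-point
functions, stressed the role of the current vertex, and concluded that a
resummation is needed. For massive scalars, Sleight, Taronna and
collaborators \cite{ST,BPST} found that the electric field acquires an
anomalous dimension while the magnetic falloff is protected. Loparco,
Penedones and Ulrich \cite{LPU} developed the spectral representation of
two-form correlators. They observed that $d\phi_1\wedge d\phi_2$, for
two free massless scalars, has the same late time falloff as a magnetic
field. Meanwhile the stochastic formalism has been made systematic for
theories of scalars \cite{GS,BS,CG,Mir}.

Here we obtain the following results, each valid to all loop orders in
the leading double logarithms.
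\begin{enumerate}
\item For any compact gauge group, a single second order operator
evolves all gauge invariant differential forms, including the magnetic
and electric fields.
\item This operator is a Hodge Laplacian. For a confining potential its
only zero modes on spatial forms are the identity and one flux for each
$U(1)$ factor.
\item In massless SQED, $N$ e-foldings of evolution make the replacement
\begin{equation}
\begin{gathered}
F\;\longrightarrow\;e^{-2\kappa\varphi^*\varphi}
\Bigl[F+\frac{2i\kappa}{e}\,D\varphi^*\wedge D\varphi\Bigr]\;,\\
\kappa=\frac{\sqrt2\,\pi e}{H^2}\tanh\Bigl(\frac{eN}{\sqrt2\,\pi}\Bigr)\;.
\end{gathered}
\label{headline}
\end{equation}
Because this is an operator statement, it determines every $n$-point
function, not only the propagator.
\end{enumerate}
The geometry we use is well known. The Cartan model is described in
\cite{BGV}, the bracketed form in (\ref{headline}) with its Gaussian
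factor is due to Mathai and Quillen \cite{MQ}, and the relation of
Fokker-Planck operators to Laplacians on forms goes back to
\cite{Witten,TK}. What is new is that these structures govern
inflationary gauge fields, and what they imply there.

Section 2 derives the generator by perturbative power counting, at the
level of rigor usual for the stochastic formalism. The later sections
work out its consequences. Section 3 establishes the Hodge structure and
classifies the conserved operators. Section 4 solves the Abelian theory,
and section 5 treats non-Abelian currents. Explicit correlators are
given in section 6.

\section{Deriving the Generator}

We begin by identifying a class of operators which is closed under late
time evolution. We then order the terms in that evolution by powers of
the coupling, compute the leading ones, and explain how to use them in
correlators.

From now on $H=1$ and $\sigma\equiv1/8\pi^2$. A compact connected group
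$G$ acts on $n_s$ real scalars, with
\begin{equation}
\mathcal L=a^3\Bigl[-\tfrac14F^A_{\mu\nu}F^{A\mu\nu}
-\tfrac12D_\mu\phi\cdot D^\mu\phi-V(\phi)\Bigr],\quad
D_\mu\phi=\partial_\mu\phi+A^A_\mu T_A\phi\;.
\end{equation}
The real antisymmetric matrices $T_A$ include the gauge couplings, which
are of order $g\ll1$. The potential consists of mass terms with
$m^2=O(g)$ and quartic terms with $\lambda=O(g^2)$. The model of
\cite{PTsW} has $V=0$ at this order. We study the regime
\begin{equation}
N\sim\frac1g\;,\qquad \phi^2\sim\frac1g\;,
\label{regime}
\end{equation}
where $N$ is a number of e-foldings. Since $\phi^2$ itself grows like a
logarithm, the leading order in (\ref{regime}) is the sum of the leading
double logarithms.

\subsection{A Closed Class of Operators}

In comoving coordinates define
\begin{equation}
\begin{gathered}
W^a\equiv D_i\phi^a\,dx^i\;,\qquad
F^A\equiv\tfrac12F^A_{ij}\,dx^i\wedge dx^j\;,\\
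K_A\equiv T_A\phi\;,\qquad J_A\equiv K_A\cdot W\;.
\end{gathered}
\end{equation}
The covariant exterior derivative obeys
\begin{equation}
D\phi=W\;,\qquad DW=F^AK_A\;,\qquad DF^A=0\;.
\label{structure}
\end{equation}
By a {\it form} we mean a gauge invariant polynomial in $W$ and $F$,
multiplied with the wedge product, whose coefficients are functions of
$\phi$. The degree $p$ counts one for each $W$ and two for each $F$.

Suppose a $p$-form is expanded in covariant derivatives of long
wavelength fields. Parity, with all scalars taken to be even, forbids
$\epsilon_{ijk}$. Hence each term has $p+2k$ derivatives and $k\geq0$
contractions, where $F$ counts as two derivatives. Dilatation invariance
supplies such a term with a factor of $a^{-2k}$. No term can grow like a
power of $a$, and those which do not decay have exactly $p$ derivatives,
all antisymmetrized. By (\ref{structure}) they are again polynomials in
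$W$ and $F$. {\it At late times, $p$-forms mix only with $p$-forms.}

\subsection{Local Evolution}

The field equations in temporal gauge are
\begin{equation}
\ddot A^A_i+\dot A^A_i-\frac{D_jF^A_{ji}}{a^2}=-J_{Ai}\;,\qquad
\ddot\phi+3\dot\phi-\frac{D_iW_i}{a^2}=-\nabla V\;.
\label{eom}
\end{equation}
At long wavelength the free solutions are $1$ and $a^{-1}$ for $A_i$,
and $1$ and $a^{-3}$ for $\phi$. The vector potential thus freezes as
the scalar does, and a constant source drives it logarithmically.
Commutators involve the decaying solutions, so long wavelength modes act
as a classical background.

Let $[\Op]_N$ be the average of $\Op(t_*+N,\vec x)$ over the modes which
cross the horizon after $t_*$, in a given background of those which
crossed earlier. The later modes start in Bunch-Davies vacuum and see a
background which is smooth on the Hubble scale. Therefore $[\Op]_N$ has
a covariant derivative expansion, and its non-decaying part is a form.
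The transient solutions die within a few e-foldings, so the average can
be taken in stages, each of which needs only the frozen fields left by
the one before. Dilatation invariance makes all the stages alike. Hence
\begin{equation}
[\Op]_N=e^{N\G}\,\Op
\label{DRG}
\end{equation}
with a time independent generator $\G$, apart from non-secular
corrections at the two endpoints.

Equation (\ref{DRG}) is the dynamical renormalization group, developed
for scalars in \cite{GS,BS,CG,Mir}. It is the structural input to our
analysis, and we use it order by order in perturbation theory.

\subsection{Counting Double Logarithms}

Expand $\Op$ in the fluctuations $\delta\phi$ and $\delta A$ about the
background. This exhibits $\G$ as a sum over $j\geq1$ of $j$-th
derivatives of $\Op$, each contracted with the secular growth rate of a
connected $j$-point function of the fluctuations.

To order these terms, multiply every field by $g$. The action then has
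an overall factor of $1/g^2$, and the mass is its only other small
parameter. A connected $j$-point function with $\ell$ loops and $\mu$
mass insertions is $g^{2(j-1+\ell)+\mu}$ times a power series in the
rescaled background. In the regime (\ref{regime}) the rescaled $\phi$ is
of order $g^{1/2}$. The rescaled $W$ and $F$ are of order $g$, in units
of the comoving scale of the background. A $p$-form monomial containing
$\nu$ scalars, differentiated or not, consequently has size
$g^{(\nu+p)/2}$. Since $p$ is fixed, a term of $\G$ which changes $\nu$
by $\Delta\nu$ is of order $g^P$, where
\begin{equation}
P=2(j-1+\ell)+\mu+\tfrac12\Delta\nu\;.
\end{equation}
Each of the $j$ legs removes at most one scalar, so $\Delta\nu\geq-j$.
The symmetry $\phi\to-\phi$ makes $\Delta\nu$ even. There are four
cases.
\begin{enumerate}
\item $j=1$, $\ell=0$. This is classical evolution. The terms with
$\mu=\Delta\nu=0$ are the gradient terms of (\ref{eom}), which decay.
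The first iteration of the right hand sides has $P=1$, and further
iterations have $P\geq2$.
\item $j=1$, $\ell\geq1$. Here $P\geq2$. This case contains the
effective potential of \cite{PTsW}, the counterterms and the running of
the couplings.
\item $j=2$. Here $P\geq1$, with equality only for $\ell=\mu=0$ and
$\Delta\nu=-2$. Both legs must then be scalars, and no background scalar
can appear.
\item $j\geq3$. Here $P\geq\frac32j-2>2$.
\end{enumerate}
Terms with $P\geq2$ change (\ref{DRG}) by a fraction $g^2N\sim g$. The
endpoint corrections come from the same diagrams without a factor of
$N$, so they are also of order $g$. To summarize, {\it the leading
double logarithms come from the classical drift, and from the
fluctuations of a free scalar in a background gauge field.}

\subsection{Drift and Noise}

The drift follows from dropping the second time derivatives and the
gradient terms in (\ref{eom}),
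\begin{equation}
\dot\phi=-\tfrac13\nabla V\;,\qquad \dot A^A=-J_A\;.
\label{drift}
\end{equation}
In particular, the electric field $E^A\equiv F^A_{0i}dx^i$ reduces to
$-J_A$. Gauss's law, $D_i\dot A^A_i+a^2K_A\cdot\dot\phi=0$, is satisfied
once the first gradient correction $a^{-2}D_iW_i$ is added to
$\dot\phi$. It therefore restricts only the transients. Differentiating
(\ref{drift}) gives
\begin{equation}
\dot W^a=-\tfrac13V_{,ab}W^b-K^a_AJ_A\;,\qquad \dot F^A=-DJ_A\;,
\end{equation}
where, by (\ref{structure}),
\begin{equation}
DJ_A=(T_A)_{ab}\,W^b\wedge W^a+K_A\cdot K_B\,F^B\;.
\end{equation}

For the noise we may take the background gauge field to be static, since
its rate of change involves background scalars. The scalar modes are
then the free ones with $k^2$ replaced by $-D_iD_i$, and their frozen
correlator is $\frac12(-D_iD_i)^{-3/2}$. We divide the modes into shells
by the spectrum of $-D_iD_i$, which preserves gauge covariance. The
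shell which crosses the horizon in a time $dt$ contributes
\begin{equation}
\langle\delta\phi^a\,\delta\phi^b\rangle=2\sigma\,\delta^{ab}\,dt\;,
\qquad
\langle\delta\phi^a\,D\delta\phi^b\rangle=0\;,
\label{noise1}
\end{equation}
up to decaying terms. The first relation is the usual one. The second
holds because no covariant one-derivative quantity can be made from the
gauge field alone. Now act with $D$ on the second relation, and use
$D^2=F^AT_A$ and the antisymmetry of $T_A$. The result is
\begin{equation}
\langle D\delta\phi^a\wedge D\delta\phi^b\rangle
=2\sigma\,F^A(T_A)_{ab}\,dt\;.
\label{noise2}
\end{equation}
This is how the derivative interaction enters the noise.

Write $\partial_a\equiv\partial/\partial\phi^a$, and let
$\iota_a\equiv\partial/\partial W^a$ be the anticommuting derivative
acting from the left. Collecting the drift and noise gives
\begin{equation}
\begin{split}
\G={}&\sigma\,\partial_a\partial_a+\sigma F^A(T_A)_{ab}\,\iota_b\iota_a
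-\tfrac13\bigl(V_{,a}\partial_a+V_{,ab}W^b\iota_a\bigr)\\
&-J_AK^a_A\,\iota_a-DJ_A\,\frac{\partial}{\partial F^A}\;.
\end{split}
\label{generator}
\end{equation}
On functions of $\phi$ alone this reduces to Starobinski\u{\i}'s
generator.

\subsection{Correlators at Separated Points}

Consider points $\vec x_k$ whose separations are all of order $r$, with
$ar\gg1$. They share a Hubble volume until $t_*=-\ln r$. Modes which
cross the horizon later are uncorrelated between different points, up to
terms which decay as powers. Each operator can therefore be replaced by
(\ref{DRG}) with $N=\ln(ar)$. Shifting $t_*$ by a few e-foldings has an
effect of order $g$.

It remains to average over the earlier modes. Those much longer than $r$
supply a common value of $\phi$, distributed according to
Starobinski\u{\i}'s density $\varrho(t_*,\phi)$. Their contributions to
$W$ and $F$ are suppressed by powers of their wavelength. Modes of
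wavelength near $r$ can be treated as free, because their interactions
are suppressed by $g\phi\sim g^{1/2}$. The fractional variation of
$\phi$ between the points is equally small. Up to relative corrections
of order $g^{1/2}$ we obtain
\begin{equation}
\Bigl\langle\prod_k\Op_k(t,\vec x_k)\Bigr\rangle
=\int\!d^{n_s}\phi\;\varrho(t_*,\phi)\,
\Bigl\langle\prod_k\bigl(e^{N\G}\Op_k\bigr)
\bigl(\phi,d\chi(\vec x_k),\hat F(\vec x_k)\bigr)\Bigr\rangle_0 .
\label{master}
\end{equation}
Here $\chi$ and $\hat F$ are the late time limits of the free massless
scalar and the free field strength. With
$I_{ij}\equiv\delta_{ij}-2x_ix_j/x^2$, their Wick contractions are
\begin{equation}
\begin{split}
\bigl\langle\partial_i\chi^a(\vec x)\,\partial_j\chi^b(0)\bigr\rangle_0
&=\frac{2\sigma\,\delta^{ab}}{x^2}\,I_{ij}\;,\\
\bigl\langle\hat F^A_{ij}(\vec x)\,\hat F^B_{kl}(0)\bigr\rangle_0
&=\frac{8\sigma\,\delta^{AB}}{x^4}
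\bigl(I_{ik}I_{jl}-I_{il}I_{jk}\bigr)\;.
\end{split}
\label{wick}
\end{equation}
Contractions within a single form vanish by antisymmetry.

\section{Conserved Operators}

In this section we factorize the generator. The factorization provides a
check on section 2, and it reduces the question of which operators
survive at late times to one of cohomology.

\subsection{The Generator as a Laplacian}

Treat $W^a$ and $F^A$ as abstract anticommuting and commuting variables,
with no bound on the degree. By (\ref{structure}) the exterior
derivative of a form is
\begin{equation}
d=W^a\partial_a+F^AK^a_A\,\iota_a\;.
\end{equation}
This is the Cartan differential \cite{BGV}, and $d^2=0$ on gauge
invariant expressions. Using $\partial_aK^b_A=(T_A)_{ba}$ one finds
\begin{equation}
\begin{split}
\{d,\iota_a\partial_a\}
&=\partial_a\partial_a+F^A(T_A)_{ab}\,\iota_b\iota_a\;,\\
\{d,V_{,a}\iota_a\}&=V_{,a}\partial_a+V_{,ab}W^b\iota_a\;,\\
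\Bigl\{d,J_A\frac{\partial}{\partial F^A}\Bigr\}
&=J_AK^a_A\,\iota_a+DJ_A\,\frac{\partial}{\partial F^A}\;.
\end{split}
\end{equation}
Comparison with (\ref{generator}) shows that
\begin{equation}
\G=-(d\delta+\delta d)\;,\qquad
\delta\equiv-\sigma\,\iota_a\partial_a+\tfrac13V_{,a}\iota_a
+J_A\frac{\partial}{\partial F^A}\;.
\label{hodge}
\end{equation}

Give the polynomials in $W$ and $F$ the Fock inner product in which
$1$ has unit norm, $(W^a)^\dagger=\sigma\iota_a$ and
$(F^A)^\dagger=\sigma\,\partial/\partial F^A$. Integrate this over
$\phi$ with the weight $\varrho_\infty\propto e^{-V/3\sigma}$, and call
the result $(\Op,\Op')$. Then
\begin{equation}
(W^a\partial_a)^\dagger=-\sigma\iota_a\partial_a+\tfrac13V_{,a}\iota_a\;,
\qquad
(F^AK^a_A\iota_a)^\dagger=J_A\frac{\partial}{\partial F^A}\;,
\end{equation}
so that $\delta=d^\dagger$. It follows that $\delta^2=0$, that $d$ and
$\delta$ commute with $\G$, and that
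\begin{equation}
(\Op,-\G\Op)=\Vert d\Op\Vert^2+\Vert\delta\Op\Vert^2\;.
\label{positive}
\end{equation}

This inner product has a physical meaning. Apply (\ref{wick}) to the
monomials $W$, $F$, $WW$, $WF$ and $WWW$. In equilibrium, and for
$p\leq3$, the result is
\begin{equation}
\bigl\langle\Op_{i_1\dots i_p}(t,\vec x)\,
\Op'_{j_1\dots j_p}(t',0)\bigr\rangle
=\bigl(e^{N\G}\Op,\,e^{N'\G}\Op'\bigr)\,
\frac{2^p\,p!}{x^{2p}}\,\det\bigl[I_{i_kj_l}\bigr]\;.
\label{twopoint}
\end{equation}
De Sitter invariance requires the times to enter only through
$N+N'=\ln(aa'x^2)$. That is so because $\G$ is symmetric. The check is
not automatic, since the normalization of the photon correlator in
(\ref{wick}) played no part in deriving $\G$. We also see that an
eigenvalue $-\gamma$ of $\G$ is an anomalous dimension $\gamma$.

\subsection{The Zero Modes}

Call $V$ {\it confining} if its quartic part is positive definite, or if
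it is a positive definite mass term. Conjugation by
$\varrho_\infty^{1/2}$ turns $-\G$, in each degree, into
$-\sigma\partial_a\partial_a$ plus a matrix potential. That potential
consists of $|\nabla V|^2/36\sigma$, a nonnegative term quadratic in
$K_A$, and terms bounded by a constant times $1+|\nabla\nabla V|$. For
confining $V$ it tends to $+\infty$. Hence $\G$ is essentially
self-adjoint with a discrete spectrum, and its eigenfunctions are
smooth. By (\ref{positive}) the spectrum is nonpositive and the zero
modes obey $d\omega=\delta\omega=0$.

Let $R\omega$ be the value of $\omega$ at $\phi=0$ and $W=0$. It is an
invariant polynomial in $F$. Note that $Rd=0$, because each term of $d$
produces a factor of $W$ or of $K_A$.

{\it A zero mode is determined by $R\omega$.} Suppose $R\omega=0$. The
anticommutator $\{d,\phi^a\iota_a\}=\phi^a\partial_a+W^a\iota_a$
generates rescalings of $\phi$ and $W$, which commute with $d$. Since
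$\omega$ is closed, it follows that
\begin{equation}
\omega=d\eta\;,\qquad
\eta\equiv\int_0^1\frac{d\tau}{\tau}\,
\bigl(\phi^a\iota_a\omega\bigr)(\tau\phi,\tau W,F)\;.
\end{equation}
We must show that $\eta$ is normalizable. Along a ray
$\phi=\rho\hat\phi$ it is bounded by a constant times
$\int_0^\rho|\omega|\,d\rho'$. The radial weight
$w=\rho^{n_s-1}e^{-V/3\sigma}$ obeys $w'\leq-w$ beyond some $\rho_0$
which is the same for all rays. Put
$y(\rho)=\int_{\rho_0}^\rho|\omega|\,d\rho'$. For any $L>\rho_0$,
\begin{equation}
\int_{\rho_0}^Ly^2w\leq-\int_{\rho_0}^Ly^2w'\leq2\int_{\rho_0}^Lyy'w
\quad\Longrightarrow\quad
\int_{\rho_0}^Ly^2w\leq4\int_{\rho_0}^L|\omega|^2w\;.
\end{equation}
For $\rho\leq\rho_0$ the form $\omega$ is bounded, so
$\Vert\eta\Vert<\infty$. Let $\zeta_L(|\phi|)$ be a cutoff at radius $L$
whose gradient is $O(1/L)$. Then
\begin{equation}
\Vert\omega\Vert^2=\lim_{L\to\infty}\bigl(\omega,d(\zeta_L\eta)\bigr)
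=\lim_{L\to\infty}(\delta\omega,\zeta_L\eta)=0\;.
\end{equation}
There are no invariant polynomials in $F$ of odd degree, so there are no
zero modes with $p=1$ or $p=3$. For $p=2$ the invariant polynomials are
the linear combinations of Abelian field strengths.

{\it Every Abelian field strength gives a zero mode.} Let $F$ be one,
let $\Pi$ project onto the zero modes, and solve $-\G\psi=F-\Pi F$. The
solution exists because the spectrum is discrete, and it is smooth by
ellipticity. The right hand side is closed, so $\G\,d\psi=0$. By
(\ref{positive}), $d\psi$ is normalizable. It is thus a zero mode with
$p=3$ and must vanish. Therefore $\Pi F=F-d\delta\psi$, which gives
$R\,\Pi F=F\neq0$.

We have shown that, {\it for any confining potential, the only conserved
spatial forms are the identity and one magnetic flux for each $U(1)$
factor of $G$. Every form orthogonal to these decays with a strictly
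positive exponent.} For an Abelian field strength the 2-point function
tends to the free one times
\begin{equation}
Z\equiv\frac{\Vert\Pi F\Vert^2}{\Vert F\Vert^2}
=\frac{(F,\Pi F)}{(F,F)}>0\;.
\label{Zdef}
\end{equation}

The classification depends on $G$ alone, and not on the pattern of
symmetry breaking. A Higgsed $U(1)$ retains a component which falls off
like the magnetic field of a massless photon. Conversely, when an
adjoint scalar breaks $SU(2)$ to $U(1)$, the magnetic field of the
unbroken photon decays.

\section{Solving the Abelian Theory}

We now compute $e^{N\G}F$ for SQED. The problem reduces to one equation
for a single function, which we solve at all times for $V=0$, and at
late times for a general quartic potential.

\subsection{Reduction to One Equation}

Write $\varphi=(\phi_1+i\phi_2)/\sqrt2$ and $T\phi=e(-\phi_2,\phi_1)$,
and define
\begin{equation}
s\equiv2\varphi^*\varphi\;,\qquad
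\Sigma\equiv W^1\wedge W^2=-iD\varphi^*\wedge D\varphi\;.
\end{equation}
The current $J=e(\phi_1W^2-\phi_2W^1)$ obeys
\begin{equation}
dJ=2e\Sigma+e^2sF\;,\qquad ds\wedge J=2es\,\Sigma\;.
\end{equation}
Consequently, for any smooth $u(s)$ with $u(0)=1$,
\begin{equation}
\omega_u\equiv uF+\frac2e\,u'\,\Sigma
=F-d\Bigl[\frac{1-u}{e^2s}\,J\Bigr]\;.
\label{omega}
\end{equation}
A prime now denotes $\partial/\partial s$. Using
$\phi^a\iota_a\Sigma=J/e$ in (\ref{hodge}) gives
\begin{equation}
\delta\omega_u=-\frac1{e^2}
\Bigl[4\sigma u''-\tfrac43V'u'-e^2u\Bigr]J\;.
\end{equation}
Because $\omega_u$ is closed, $\G\omega_u=-d\delta\omega_u$. On the
other hand, (\ref{omega}) implies
$\partial_N\omega_u=d[\partial_Nu\,J/e^2s]$. Hence $e^{N\G}F=\omega_u$
if
\begin{equation}
\partial_Nu=s\Bigl[4\sigma u''-\tfrac43V'u'-e^2u\Bigr]\;,
\qquad u\big|_{N=0}=1\;.
\label{ueq}
\end{equation}
This equation preserves $u(0)=1$. The electric field follows from
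$J=\delta F$ and the fact that $\delta$ commutes with $\G$,
\begin{equation}
e^{N\G}E=-\delta\omega_u=\frac{\partial_Nu}{e^2s}\,J\;.
\end{equation}

\subsection{The Massless Model}

For $V=0$, substituting $u=e^{-\kappa s}$ in (\ref{ueq}) gives
$\partial_N\kappa=e^2-4\sigma\kappa^2$. The solution with $\kappa(0)=0$
is
\begin{equation}
\kappa=\frac{e^2}{\Omega}\,\theta\;,\qquad
\theta\equiv\tanh(\Omega N)\;,\qquad
\Omega\equiv2\sqrt\sigma\,e=\frac{e}{\sqrt2\,\pi}\;.
\label{kappa}
\end{equation}
We therefore have
\begin{equation}
e^{N\G}F=e^{-\kappa s}\Bigl(F-\frac{\theta}{\sqrt\sigma}\,\Sigma\Bigr)\;,
\qquad
e^{N\G}E=-(1-\theta^2)\,e^{-\kappa s}J\;.
\label{solution}
\end{equation}
The first relation is (\ref{headline}). Its right hand side is
$-2\pi/e$ times the Mathai-Quillen representative of the Thom class
\cite{MQ}, with a width which shrinks in time and then saturates.

To interpret this, let $\vartheta$ be the phase of $\varphi$. Away from
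the zeros of $\varphi$ we have $J/e^2s=A+d\vartheta/e$, so
$\omega_u=d[u(A+d\vartheta/e)]$. By Stokes' theorem, the flux of
$\omega_u$ through a surface on whose boundary $u$ vanishes is
$-2\pi/e$ times the winding number of $\varphi$. For a decaying profile
$u$, the form $\omega_u$ is thus a smeared density of quantized
vortices. All such forms differ from $F$ by the derivative of a current,
and section 5 shows that those currents decay. {\it At late times the
magnetic field has the same super-horizon correlators as the density of
vortices, weighted by their flux.}

\subsection{The Abelian Higgs Model}

Now take $V=m^2\varphi^*\varphi+\frac\lambda4(\varphi^*\varphi)^2$, with
$\lambda>0$ and either sign of $m^2$. Then
$V/3\sigma=\alpha s+\frac12\beta s^2$, and the zero mode obeys
\begin{equation}
\begin{gathered}
u''-(\alpha+\beta s)\,u'=c\,u\;,\\
\alpha=\frac{4\pi^2m^2}3\;,\qquad\beta=\frac{\pi^2\lambda}3\;,\qquad
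c=2\pi^2e^2\;.
\end{gathered}
\label{stationary}
\end{equation}
Define $h(\kappa)=\kappa^{c/\beta-1}
\exp[-(\alpha\kappa+\frac12\kappa^2)/\beta]$, which satisfies
$\beta\,d(\kappa h)/d\kappa=(c-\alpha\kappa-\kappa^2)h$. One integration
by parts shows that the normalizable solution is
\begin{equation}
u(s)=\frac{\int_0^\infty d\kappa\,h(\kappa)\,e^{-\kappa s}}
{\int_0^\infty d\kappa\,h(\kappa)}\;.
\label{uHiggs}
\end{equation}
The surviving magnetic field is a superposition of Mathai-Quillen forms.

By (\ref{Zdef}), $Z$ is the equilibrium average of $u$. Equation
(\ref{stationary}) can be written as
$(e^{-V/3\sigma}u')'=c\,e^{-V/3\sigma}u$, so
\begin{equation}
Z=\frac{-u'(0)}{c\int_0^\infty ds\,e^{-V/3\sigma}}
\;\;\xrightarrow{\;m^2=0\;}\;\;
\frac{\Gamma\bigl(\frac12+\frac{3e^2}\lambda\bigr)}
{\sqrt\pi\;\Gamma\bigl(1+\frac{3e^2}\lambda\bigr)}\;.
\label{ZHiggs}
\end{equation}
This tends to one for $e^2\ll\lambda$, as it must. For large negative
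$m^2$ the denominator makes $Z$ exponentially small, but it never
vanishes.

\section{Non-Abelian Currents}

The same ansatz solves for the gauge invariant vector bosons of several
other theories. Let $Y$ be an antisymmetric matrix which commutes with
all the $T_A$, so that $j\equiv Y\phi\cdot W$ is gauge invariant. Put
$s=\phi\cdot\phi$ and suppose that
\begin{equation}
K_A\,(K_A\cdot Y\phi)=q^2s\;Y\phi\;.
\label{eigen}
\end{equation}
This holds in three cases of interest.
\begin{itemize}
\item SQED with $N_f$ flavors has $n_s=2N_f$, $Y=T/e$ and $q=e$.
\item $SU(2)$ with one doublet has $n_s=4$ and $q=g/2$, with $Y$ any
custodial generator. Here the three $K_A$ are orthogonal, have norm
$q\sqrt s$, and span the space perpendicular to $\phi$.
\item The bosonic electroweak theory has $n_s=4$ and
$q=\frac12\sqrt{g^2+g'^2}$, with hypercharge generator $g'Y/2$.
\end{itemize}
For a potential $V(s)$ and any function $v(s)$, equations
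(\ref{generator}) and (\ref{eigen}) give
\begin{equation}
\G(vj)=\Bigl[4\sigma sv''+2\sigma(n_s+2)v'
-\tfrac43V'\,(sv'+v)-q^2s\,v\Bigr]j\;.
\end{equation}

For $V=0$ this is the operator $\sigma\partial_a\partial_a-q^2s$ of an
isotropic oscillator, acting at angular momentum one. With
$\Omega=q/\sqrt2\,\pi$, the anomalous dimensions are
\begin{equation}
\gamma_k=\Bigl(\frac{n_s}2+1+2k\Bigr)\Omega\;,\qquad k=0,1,2,\dots
\label{exponents}
\end{equation}
The ansatz $v=b\,e^{-\kappa s}$ gives
$\partial_N\kappa=q^2-4\sigma\kappa^2$ and
$\partial_N\ln b=-2\sigma(n_s+2)\kappa$. Hence, again with
$\theta=\tanh(\Omega N)$,
\begin{equation}
e^{N\G}j=(1-\theta^2)^{\frac{n_s+2}4}\,e^{-q^2\theta s/\Omega}\,j\;.
\label{jsolution}
\end{equation}
Substitution in (\ref{master}) gives every correlator of these currents.
The exponents are linear in the gauge coupling, so they cannot be seen
at any finite loop order.

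An Abelian field strength with generator $e_YY$ obeys $\G F=-e_Y\,dj$.
Integrating (\ref{jsolution}) over $N$ gives its conserved part,
\begin{equation}
\lim_{N\to\infty}e^{N\G}F=F-\frac{e_Y}{\Omega}\,
d\Bigl[j\int_0^1\!d\theta\,(1-\theta^2)^{\frac{n_s-2}4}
e^{-q^2\theta s/\Omega}\Bigr]\;.
\end{equation}
At large $s$ this becomes $F-e_Y\,d(j/q^2s)$. In the electroweak theory
$j/qs$ is the $Z$ boson field and $e_Y/q=\sin\theta_W$. The conserved
flux therefore interpolates between hypercharge flux at $\phi=0$ and
$\cos\theta_W$ times electromagnetic flux at large $\phi$.

\section{Nonperturbative Predictions}

We return to the massless model of \cite{PTsW} and address three
questions.
\begin{enumerate}
\item What are the correlators of the electric and magnetic fields?
\item What is the sum of the series which begins with (\ref{oneloop})?
\item How far from Gaussian is the field which survives?
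\end{enumerate}

Substitute (\ref{solution}) in (\ref{master}), and use the global
symmetry to rotate $\phi$ to $(\sqrt s,0)$. Then $J=e\sqrt s\,d\chi_2$,
and the average over $\phi$ factors out:
\begin{equation}
\begin{split}
\Bigl\langle\prod_{i=1}^nF(\vec x_i)\prod_{k=1}^lE(\vec y_k)\Bigr\rangle
={}&\bigl[-e(1-\theta^2)\bigr]^l\,w_{n,l}\\
&\times\Bigl\langle\prod_{i=1}^n
\Bigl(\hat F-\frac{\theta}{\sqrt\sigma}\,d\chi_1\wedge d\chi_2\Bigr)(\vec x_i)
\prod_{k=1}^ld\chi_2(\vec y_k)\Bigr\rangle_0\;.
\end{split}
\label{npoint}
\end{equation}
The products here are ordinary products of components. The last factor
is a finite sum of the contractions (\ref{wick}). It vanishes for odd
$l$, in which case the correlator is of subleading order. The weights
are
\begin{equation}
w_{n,l}\equiv\int_0^\infty\!ds\;p(t_*,s)\,s^{l/2}\,e^{-(n+l)\kappa s}\;,
\end{equation}
where $p(t_*,s)$ is the probability density of $s$ at horizon crossing.
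We abbreviate $w_{n,0}$ to $w_n$.

If the system is released at $t=0$ and $t_*\ll1/e^2$, the scalar is
still free at horizon crossing. Then $p=e^{-s/4\sigma t_*}/4\sigma t_*$
and
\begin{equation}
w_{n,l}=\frac{\Gamma(1+\frac l2)\,(4\sigma t_*)^{l/2}}
{\bigl[1+(n+l)\,\Omega t_*\theta\bigr]^{1+l/2}}\;.
\label{wfree}
\end{equation}

For $t_*\gg1/e^2$ the scalar has reached the equilibrium of \cite{PTsW},
with weight $e^{-f(z)}$. Here $z=e^2s/2$, $f=8\pi^2V_{\rm eff}/3$ and
$f(0)=0$. For $N\gg1$ the factor $e^{-\kappa s}$ confines the integral
to $z\ll1$, so only the density at the origin is needed:
\begin{equation}
w_{n,l}=\frac{e^2}{2\mathcal I}\,
\frac{\Gamma(1+\frac l2)}{\bigl[(n+l)\kappa\bigr]^{1+l/2}}\;,\qquad
\mathcal I\equiv\int_0^\infty\!dz\,e^{-f(z)}\simeq1.941\;.
\label{weq}
\end{equation}
The number is taken from \cite{PTsW}, where the equal integral
$\int dz\,zf'e^{-f}$ is evaluated as $1.94103$.\footnote{Since
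$d\phi_1d\phi_2=2\pi\,d(\varphi^*\varphi)$, the equilibrium measure is
$e^{-f}dz$. Section 6 of \cite{PTsW} uses $z\,e^{-f}dz$ instead. With
the integrals quoted there, the measure $e^{-f}dz$ gives a mean photon
mass-squared of $2\times2.16603/1.94103\simeq2.23$ in units of $H^2$,
rather than $3.2991$.}

For the second question, take a weak classical wave of wave number $k$
as the background, so that $t_*=\ln k$ and $N=\ln(a/k)$. At horizon
crossing the average of $\Sigma$ is of order $eF$, without a logarithm.
The mean field is therefore multiplied by
\begin{equation}
w_1=\frac1{1+\Omega\,\ln(k)\,\tanh\bigl[\Omega\ln(a/k)\bigr]}\;.
\end{equation}
Since $\Omega^2=e^2/2\pi^2$, the first correction reproduces
(\ref{oneloop}). This tests the coefficient in (\ref{noise2}). Without
that term, the $\ln(k)$ in the dimensionally regulated result
(\ref{oneloopmass}) would have come out as $\ln(a)$.

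For the third question, consider $B\equiv F_{12}$ at points on the
3-axis. The four fields $\partial_{1,2}\chi_{1,2}$ are then independent,
each with covariance $2\sigma/x^2$. Equation (\ref{npoint}) gives
\begin{align}
\langle B_1B_2\rangle&=\frac{w_2\,(1+\theta^2)}{\pi^2x_{12}^4}\;,\\
\langle B_1B_2B_3B_4\rangle&=\frac{w_4}{\pi^4}\Biggl[
\sum_{\rm pairings}\frac{(1+\theta^2)^2}{x_{12}^4x_{34}^4}
+\sum_{\rm cycles}\frac{\theta^4}{x_{12}^2x_{23}^2x_{34}^2x_{41}^2}
\Biggr]\;,
\label{fourpoint}
\end{align}
with three terms in each sum. In equilibrium, and for $N\gg1/e$, we have
$\theta\to1$ and
\begin{equation}
w_n\to\frac Zn\;,\qquad
Z=\frac{e}{2\sqrt2\,\pi\,\mathcal I}\simeq0.058\,e\;.
\end{equation}
The pairing terms of (\ref{fourpoint}) then exceed their Gaussian value
by the factor
\begin{equation}
\frac{w_4}{w_2^2}=\frac1Z\simeq\frac{17.2}{e}\;.
\end{equation}
More generally, the normalized $n$-point function grows like
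$Z^{1-n/2}$ for even $n$.

The reason is visible in (\ref{solution}). In most regions the scalar is
large at horizon crossing, and the magnetic field on that scale is
erased. In a fraction of order $e$ it is close enough to zero for
vortices to form later. There the field survives with roughly its vacuum
strength. Table~\ref{results} collects the late time results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|c|}
\hline
Model & Quantity & Late time value\\
\hline
SQED, $V=0$ & $n$-point weight $w_n$ & $0.058\,e/n$\\
SQED, $V=0$ & $w_4/w_2^2$ & $17.2/e$\\
SQED, $m^2=0$, $\lambda\sim e^2$ & $Z$ &
$\Gamma(\frac12+\frac{3e^2}{\lambda})/
\sqrt\pi\,\Gamma(1+\frac{3e^2}{\lambda})$\\
$N_f$ flavors, $V=0$ & exponent $\gamma_0$ & $(N_f+1)\,e/\sqrt2\,\pi$\\
$SU(2)$ doublet, $V=0$ & exponent $\gamma_0$ & $3g/2\sqrt2\,\pi$\\
Electroweak $Z$ boson, $V=0$ & exponent $\gamma_0$ &
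$3\sqrt{g^2+g'^2}/2\sqrt2\,\pi$\\
\hline
\end{tabular}
\caption{Late time results at leading order in the gauge coupling.}
\label{results}
\end{table}

\section{Epilogue}

The effective potential of \cite{PTsW} describes how the scalar reaches
equilibrium over $1/g^2$ e-foldings. The gauge field has a faster
stochastic dynamics of its own, which takes $1/g$ e-foldings and is
generated by (\ref{generator}). Gauge covariance fixes the one new noise
term, and the resulting operator is a Hodge Laplacian. Its zero modes
are set by the gauge group, and in several models its evolution can be
solved in closed form.

A mean photon mass of order $H$ does not imply that super-horizon
magnetic correlations are screened. Those correlations are dominated by
the rare regions in which the scalar is small, and they enter
(\ref{weq}) only through the equilibrium density at $\varphi=0$. The
same rare regions make the surviving field strongly non-Gaussian.

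The results have definite limits. The generator rests on the
perturbative argument of section 2, not on a nonperturbative
construction of the quantum field theory. Late time limits are taken
after the weak coupling limit (\ref{regime}). The correlators are for
separated points, and the operators are differential forms. Operators
with contracted indices, such as the stress tensor, can also mix with
terms containing the decaying modes, and they require a larger
generator. We have not computed the corrections of order $g^2$ to the
exponents, nor followed the magnetic field through the end of inflation.

\end{document}
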